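\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Line-Search Weight Reduction and the Limits of Frank--Tardos Preprocessing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, under a standard lattice assumption, how far the coefficients of a linear inequality in $n$ variables can be shortened in polynomial time without changing its $0/1$ solutions. Coefficients of $O(n\log n)$ bits always exist, but the best known efficient algorithm produces $O(n^2)$ bits. We show that the exponent $2$ is optimal. Any algorithm producing $B(n)$ bits can be used to distinguish subset sums of $\Theta(n)$ numbers of $O(B(n))$ bits from random numbers. As a consequence, $O(n^{2-\delta})$ bits cannot be achieved unless learning with errors (LWE) with subexponential modulus is easy. We also give a deterministic polynomial-time line search that produces $O(n^2\log\log n/\log n+n\log N)$ bits and preserves the sign of the inner product with every vector in $\{-N,\ldots,N\}^n$. The second term is optimal unconditionally. Any asymptotic improvement of the first would improve on the known algorithms for low-density subset sum.
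\end{abstract}

\section{Introduction}\label{sec:intro}

Replacing a vector of large weights by an equivalent vector of small integers is a basic step in discrete optimization. It turns weakly polynomial algorithms into strongly polynomial ones \cite{FT87}, and it provides polynomial kernels for weighted problems such as knapsack \cite{EKMR17}. The size of the best replacement is well understood. Every threshold function of $n$ Boolean variables has integer weights of $O(n\log n)$ bits \cite{MTT61}, and some threshold functions need that many \cite{Has94,AV97}. Similar existence results hold for integer variables in a box \cite{EHK23}.

This paper is concerned with \emph{finding} the small weights. The existence proofs select a vertex of a polyhedron defined by exponentially many inequalities, and do not give an efficient algorithm. Frank and Tardos \cite{FT87} used lattice reduction \cite{LLL82} to obtain a polynomial-time algorithm. For variables bounded by $N$, its output has $O(n^3+n^2\log N)$ bits per weight. Recently, H{\aa}stad \cite{Has25} obtained $O(n^2)$ bits for threshold functions. This is the best polynomial-time bound we know of, and it leaves a gap of almost a factor $n$ to the existence bound.

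It has not been clear which side of the gap is the truth. Counting cannot rule out a better algorithm, since the short weights exist. Moreover, a linear \emph{equation} can be reduced to $O(n)$ bits per weight by working modulo a random prime \cite{HN10}. The open problem is whether linear \emph{inequalities} also admit an efficient reduction to nearly linear length, or indeed to any length $n^{2-\delta}$.

Our algorithm resembles a line search used by Ryan, Collings and Clarkson \cite{RCC07} for noncoherent detection. They find the codeword best aligned with a received vector by moving along the line spanned by that vector and examining only the lattice points close to it. They also bound how far along the line the search must go. In weight reduction, the logarithm of the distance travelled is the bit length of the output. We study this distance from above and from below.

We first give a line search which doubles the weight vector repeatedly. Each lattice point found near the line settles the sign of all test vectors outside a hyperplane. We prove that $O(n\log(\gamma nN))$ doublings suffice, where $\gamma$ is the approximation factor available for the shortest vector problem. In polynomial time this gives $O(n^2\log\log n/\log n+n\log N)$ bits. With the factor of \cite{LLL82} and $N=1$, it recovers the bound of \cite{Has25}. The treatment of widely separated scales goes back to \cite{FT87}, the discarding of lattice directions to \cite{HJLS89}, and gradual scaling controlled by a determinant to \cite{vHN12}.

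We then prove our main result, which is a converse. Each doubling along the line exposes one new boundary decision per coordinate, and a short output can record only a small fraction of these decisions. However, if a boundary coincides with a hidden subset sum of the other weights, then every correct output must record the decision, and must do so \emph{linearly}. A linear program detects the difference. The information bound is of the type used for the greater-than function in communication complexity \cite{MNSW98} and for instance compression \cite{Dru15}. The use of a learning algorithm as a distinguisher follows \cite{KV94}.

Finally, we deduce that $n^{2-o(1)}$ bits are necessary in polynomial time under the LWE assumption with subexponential modulus. The lower bound is conditional, and some assumption is unavoidable: if $\mathrm{P}=\mathrm{NP}$, our line search attains $O(n\log n)$ bits in polynomial time.

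\section{Problem Model}

\subsection{Weight Reduction}

Logarithms are to base $2$, $\|\cdot\|$ is the Euclidean norm, and $\sgn 0=0$. We identify $\Z_Q$ with $\{0,\ldots,Q-1\}$. For an integer $N\ge1$, the set of test vectors is $\Ccal=\{-N,\ldots,N\}^n$.

\begin{defn}\label{def:equiv}
Vectors $v,w\in\R^n$ are \emph{$N$-equivalent} if $\sgn\ip{v}{z}=\sgn\ip{w}{z}$ for all $z\in\Ccal$.
\end{defn}

Our algorithm achieves $N$-equivalence. Our lower bound applies to the following weaker task, and allows randomization. The absolute constant $c_0>0$ is fixed in Section~\ref{sec:tools}.

\begin{defn}\label{def:reducer}
A \emph{$B$-reducer} is an algorithm which maps each $(w,\theta)\in\Z^{n}\times\Z$ to some $(v,\eta)\in\Z^{n}\times\Z$ with all entries at most $2^{B(n)}$ in absolute value, where $B(n)\ge0$. For every input, with probability at least $1-c_0/n$, the output satisfies
\begin{equation}\label{eq:same}
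\ip{w}{x}\ge\theta\iff\ip{v}{x}\ge\eta\qquad\text{for all }x\in\{0,1\}^n .
\end{equation}
\end{defn}

Taking $z=(x,-1)$ shows that $1$-equivalence of $(w,\theta)$ and $(v,\eta)$ implies (\ref{eq:same}).

\subsection{Standard Tools}\label{sec:tools}

The dual $\Gamma^*$ of a lattice $\Gamma$ consists of the vectors in $\spn\Gamma$ having integer inner product with all of $\Gamma$. A sublattice is \emph{primitive} if it is the intersection of $\Gamma$ with a subspace. The zero lattice has determinant $1$. A \emph{$\gamma$-oracle} takes a nonzero rational lattice of rank at most $n$ and returns a nonzero lattice vector at most $\gamma$ times as long as the shortest one. We use the following known facts.

\begin{itemize}
\item[(F1)] (Minkowski.) If all nonzero vectors of a lattice of rank $j$ have length at least $\mu$, then its determinant is at least $(\mu/\sqrt j)^j$.
\item[(F2)] If $\Gamma'$ is primitive in $\Gamma$, then $\Gamma^*\cap(\Gamma')^\perp$ has rank $\rank\Gamma-\rank\Gamma'$ and determinant $\det\Gamma'/\det\Gamma$. In particular, $\det\Gamma^*=1/\det\Gamma$.
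\item[(F3)] For each integer $\beta\ge2$, block reduction gives a deterministic $\gamma$-oracle with $\gamma=\beta^{O(1+n/\beta)}$. Its running time is $2^{O(\beta)}$ times a polynomial in the input length \cite{Sch87,GN08,MV13}.
\item[(F4)] There is an absolute integer constant $C_0\ge1$ with the following property \cite{BEHW89}. Let points $V\in\R^m$ be drawn from any distribution and labelled by a halfspace of the form $\{V:\ip{h}{V}\ge0\}$. With probability at least $0.99$, every halfspace of this form that agrees with $C_0m$ independent samples has error probability at most $0.01$. We set $c_0=1/(400C_0)$.
\item[(F5)] (Pinsker.) If two random variables have mutual information $I$ bits, then their joint law is within total variation distance $\sqrt{I\ln2/2}$ of the product of their laws \cite{CT06}.
\end{itemize}

\section{Reduced Search Space}\label{sec:space}

In this section we show how a lattice point near the line removes test vectors from further consideration. Put
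\[
R=2nN,\qquad \tau=\frac1{4nN},\qquad D=2\gamma R\sqrt n=4\gamma n^{3/2}N .
\]
The search keeps a point $y\in\Q^n$, and a primitive lattice $\Lambda\subseteq\Z^n$ which contains the test vectors that are still unsettled. Let $y_\Lambda$ be the orthogonal projection of $y$ onto $\spn\Lambda$. Define
\begin{equation}\label{eq:det}
\Lambda[y]=\{(z,\ip{y}{z}):z\in\Lambda\},\qquad\text{so that}\qquad
\det\Lambda[y]=\sqrt{1+\|y_\Lambda\|^2}\,\det\Lambda .
\end{equation}
Vectors $u\in\Lambda[y]^*$ correspond one-to-one to vectors $p\in\Lambda^*$, through the identity $\ip{u}{(z,\ip{y}{z})}=\ip{p}{z}$ for $z\in\Lambda$. Their lengths are given by
\begin{equation}\label{eq:dual}
\|u\|^2=\max_{0\ne z\in\spn\Lambda}\frac{\ip{p}{z}^2}{\|z\|^2+\ip{y}{z}^2}
=\min_{\lambda\in\R}\big(\|p-\lambda y_\Lambda\|^2+\lambda^2\big).
\end{equation}
Thus $u$ is short exactly when $p$ is close to a short segment of the line $y_\Lambda\R$. Such points take the place of the nearest neighbor set of \cite{RCC07}.

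\begin{property}\label{prop:prune}
If $\|u\|<1/R$, then every $z\in\Ccal\cap\Lambda$ with $\ip{p}{z}\ne0$ satisfies $|\ip{y}{z}|\ge1$.
\end{property}
\begin{IEEEproof}
The number $\ip{p}{z}$ is a nonzero integer, so (\ref{eq:dual}) gives $\|z\|^2+\ip{y}{z}^2>R^2=4n^2N^2$. The claim follows since $\|z\|^2\le nN^2$.
\end{IEEEproof}

\begin{defn}\label{def:valid}
The pair $(y,\Lambda)$ is \emph{valid} for $w$ if
\begin{itemize}
\item[(V1)] $y$ is $N$-equivalent to $w$;
\item[(V2)] $|\ip{y}{z}|\ge1$ for all $z\in\Ccal\setminus\Lambda$;
\item[(V3)] every nonzero vector of $\Lambda[y]^*$ has length at least $1/(\gamma R)$.
\end{itemize}
\end{defn}

For $w\ne0$, the \emph{initial pair} $(w/\|w\|_1,\Z^n)$ is valid. Here (V3) holds because $\|y\|\le1$, so that (\ref{eq:dual}) gives $\|u\|\ge\|p\|/\sqrt2\ge1/\sqrt2$.

\begin{defn}\label{def:round}
A \emph{round} applies the following three steps to a pair with $y_\Lambda\ne0$.
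\begin{itemize}
\item \emph{Lift.} If $\|y_\Lambda\|<\tau$, take the power of two $g$ with $\tau\le g\|y_\Lambda\|<2\tau$, and replace $y$ by $y+(g-1)y_\Lambda$.
\item \emph{Advance.} Replace $y$ by $2y$.
\item \emph{Prune.} While $\Lambda\ne\{0\}$ and the oracle returns $u\in\Lambda[y]^*$ with $\|u\|<1/R$, replace $\Lambda$ by $\{z\in\Lambda:\ip{p}{z}=0\}$.
\end{itemize}
\end{defn}

The lift avoids travelling along a stretch of the line on which no further test vector could reach the margin in (V2).

\begin{property}\label{prop:valid}
A round takes a valid pair to a valid pair.
\end{property}
\begin{IEEEproof}
For $z\in\Lambda$, a lift multiplies $\ip{y}{z}$ by $g>0$. For $z\in\Ccal\setminus\Lambda$, it changes $\ip{y}{z}$ by less than $2\tau\sqrt nN\le1/2$. By (V2), the sign is kept and the absolute value remains at least $1/2$. Hence (V1) and (V2) hold after the advance. Pruning preserves (V2) by Property~\ref{prop:prune}. When pruning stops, either $\Lambda=\{0\}$ or the oracle has returned a vector of length at least $1/R$. In both cases (V3) holds.
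\end{IEEEproof}

\section{Weight Reduction by Line Search}\label{sec:upper}

We first bound the number of rounds, independently of the size of $w$. We then round the final point to an integer vector.

\subsection{Limiting the Search Space}

\begin{theorem}\label{th:rounds}
Starting from the initial pair, $y_\Lambda=0$ is reached after at most $4n\log D$ rounds. Between rounds, $\det\Lambda[y]\le D^n$.
\end{theorem}
\begin{IEEEproof}
Define
\[
\Phi=D^{-\rank\Lambda}\det\Lambda[y].
\]
Initially $\Phi\ge D^{-n}$. For any valid pair, (V3) and (F1) give $\det\Lambda[y]^*\ge D^{-\rank\Lambda}$. Hence $\Phi\le1$ between rounds, which proves the second claim.

We next show that none of the three steps decreases $\Phi$. For the lift and the advance this follows from (\ref{eq:det}). For pruning, we need a lower bound on the dual lengths at the moment when it begins.

If there was no lift, the denominator $\|z\|^2+\ip{y}{z}^2$ in (\ref{eq:dual}) has grown by a factor of at most $4$ since the start of the round. If there was a lift, then $\|y_\Lambda\|<4\tau\le1$ after the advance, so the denominator is at most $2\|z\|^2$ and has grown by a factor of at most $2$. In both cases (V3) shows that all nonzero vectors of $\Lambda[y]^*$ now have length at least $1/(2\gamma R)$.

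Suppose that the whole pruning step replaces $\Lambda$ by $\Lambda'$, of rank smaller by $j\ge1$. Then $\Lambda'[y]$ is primitive in $\Lambda[y]$. Applying (F2) and (F1) to $\Lambda[y]^*\cap\Lambda'[y]^\perp$ gives
\[
\frac{\det\Lambda'[y]}{\det\Lambda[y]}\ge(2\gamma R\sqrt j)^{-j}\ge D^{-j}.
\]
So pruning does not decrease $\Phi$.

Now let $\omega\ge\tau$ be the value of $\|y_\Lambda\|$ just before the advance. If $\omega\ge1$, the advance multiplies $\Phi$ by
\[
\sqrt{\frac{1+4\omega^2}{1+\omega^2}}>\sqrt2 .
\]
There are therefore at most $2n\log D$ rounds with $\omega\ge1$.

As long as $\Lambda$ is unchanged, $\omega$ doubles from one round to the next. Each value of $\Lambda$ thus accounts for at most $1+\log(1/\tau)=\log(4R)\le2\log D$ rounds with $\omega<1$. Every change of $\Lambda$ lowers its rank, so it takes at most $n$ nonzero values. Adding the two counts proves the theorem.
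\end{IEEEproof}

\subsection{Reduction Algorithm}

The complete procedure is listed in Table~\ref{tab:reduce}, where $NN(\cdot)$ rounds each coordinate to a nearest integer. The case $w=0$ is trivial and is excluded.

\begin{table}[ht]
\centering
\begin{tabular}{|r|l|}
\hline
1 & $y:=w/\|w\|_1$; \ $\Lambda:=\Z^n$;\\
2 & \textbf{while} $y_\Lambda\ne0$ \textbf{do} lift, advance and prune (Definition~\ref{def:round});\\
3 & $\Pi:=$ orthogonal projection onto $\Lambda^\perp$;\\
4 & \textbf{return} $v:=(\det\Lambda)^2\,\Pi\,NN(Ry)$;\\
\hline
\end{tabular}
\caption{Line-search weight reduction}\label{tab:reduce}
\end{table}

\begin{theorem}\label{th:upper}
Given $w\in\Q^n$, $N$ and a $\gamma$-oracle, the algorithm returns an integer vector $v$ that is $N$-equivalent to $w$ and satisfies
\[
\|v\|\le(4\gamma n^{3/2}N)^{6n+2}.
\]
It makes $O(n\log D)$ oracle calls, and otherwise takes time polynomial in $n$, $\log D$ and the length of $w$.
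\end{theorem}
\begin{IEEEproof}
Consider the final pair, which is valid by Property~\ref{prop:valid}. If $M$ is an integer basis matrix of $\Lambda$, then $\Pi=I-M(M^{\mathsf T}M)^{-1}M^{\mathsf T}$ and $(\det\Lambda)^2=\det M^{\mathsf T}M$. Hence $(\det\Lambda)^2\Pi$ is an integer matrix. This is also true when $\Lambda=\{0\}$, so $v$ is an integer vector.

Put $v'=\Pi\,NN(Ry)$. Since $\Pi y=y$, we have $\|v'-Ry\|\le\sqrt n/2$. For $z\in\Ccal\cap\Lambda$, both $\ip{v'}{z}$ and $\ip{y}{z}$ vanish. For $z\in\Ccal\setminus\Lambda$, (V2) gives
\[
|\ip{v'}{z}-R\ip{y}{z}|\le nN/2<R\,|\ip{y}{z}| .
\]
Thus $v$ is $N$-equivalent to $y$, and so to $w$.

Each round at most doubles $\|y\|+1$, because a lift moves $y$ by less than $1/2$. By Theorem~\ref{th:rounds}, the final pair has $\|y\|\le2D^{4n}$ and $\det\Lambda\le D^n$. Therefore
\[
\|v\|\le D^{2n}\big(2RD^{4n}+\sqrt n\big)\le D^{6n+2}.
\]
At most $n$ oracle calls lower the rank, and each round makes at most one other call. The lengths of the intermediate numbers are bounded in Appendix~\ref{app:size}.
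\end{IEEEproof}

Substituting the oracle (F3) gives the following bounds.

\begin{corollary}\label{cor:upper}
For $2\le\beta\le n$, an $N$-equivalent integer vector with
\[
O\Big(\frac{n^2\log\beta}{\beta}+n\log(nN)\Big)
\]
bits per entry can be found deterministically, in time $2^{O(\beta)}$ times a polynomial. In particular, $\beta=\lceil\log n\rceil$ gives $O(n^2\log\log n/\log n+n\log N)$ bits in polynomial time.
\end{corollary}

If the algorithm of \cite{FT87} is run first, the remaining work is polynomial in $n$ and $\log N$ alone. The smaller weights are therefore also available in the strongly polynomial applications of that paper.

The term $n\log N$ cannot be improved. For $w=(1,N,\ldots,N^{n-1})$, any $N$-equivalent integer vector has $v_1\ge1$ and $v_{i+1}=Nv_i$.

\section{Subset-Sum Detection From Weight Reduction}\label{sec:lower}

We now turn to the converse. We first bound how much a short output can reveal about a randomly chosen boundary. We then use a reducer to detect boundaries that lie at a subset sum.

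\subsection{Limiting the Information}

Let $Q=2^b$, and let $V$ be a possibly randomized function of $Y=(Y_1,\ldots,Y_K)\in\Z_Q^K$. Consider the points $\lambda Y/Q$ for $\lambda=2,4,\ldots,Q$. Each doubling reveals one further binary digit of each coordinate, which says on which side of a boundary that coordinate lies.

\begin{defn}\label{def:exp}
For $1\le j\le K$, $0\le\ell<b$ and $c\in\Z_Q$, the experiment $E(j,\ell,c)$ is as follows. Draw $\xi$ uniformly from $\{-2^\ell+1,\ldots,2^\ell\}$ and set $Y_j=(c+\xi)\bmod Q$. Draw the other coordinates of $Y$ independently and uniformly from $\Z_Q$. The outcome is $(V,\chi)$, where $\chi=1$ if $\xi\le0$ and $\chi=0$ otherwise. We write $\iota(j,\ell,c)$ for the mutual information between $V$ and $\chi$.
\end{defn}

Note that the label $\chi$ is a uniform bit.

\begin{theorem}\label{th:info}
If $V$ takes at most $2^H$ values, then the average of $\iota(j,\ell,c)$ over all $j$, $\ell$ and $c$ is at most $H/(Kb)$.
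\end{theorem}
\begin{IEEEproof}
Let $Y$ be uniform on $\Z_Q^K$. Its coordinates are independent, so
\begin{equation}\label{eq:sum}
\sum_{j=1}^K I(V;Y_j)\le I(V;Y)\le H .
\end{equation}
Fix $j$ and a shift $\sigma\in\Z_Q$. Write $(Y_j-\sigma)\bmod Q=\sum_{i=0}^{b-1}2^i\zeta_i$ in binary, and put $T_\ell=\sum_{i>\ell}2^i\zeta_i$. The chain rule gives
\begin{equation}\label{eq:chain}
I(V;Y_j)=\sum_{\ell=0}^{b-1}I(V;\zeta_\ell\mid T_\ell).
\end{equation}
Given $T_\ell$, the coordinate $Y_j$ is uniform on $\sigma+T_\ell+\{0,\ldots,2^{\ell+1}-1\}$ modulo $Q$. This is the experiment $E(j,\ell,c)$ with
\[
c=(\sigma+T_\ell+2^\ell-1)\bmod Q,\qquad \chi=1-\zeta_\ell .
\]
The law of $T_\ell$ does not depend on $\sigma$. Hence, when $\sigma$ is averaged over $\Z_Q$, the point $c$ is uniform, and (\ref{eq:chain}) becomes
\[
I(V;Y_j)=\sum_{\ell=0}^{b-1}\frac1Q\sum_{c\in\Z_Q}\iota(j,\ell,c).
\]
Substituting this into (\ref{eq:sum}) proves the theorem.
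\end{IEEEproof}

\subsection{Detection Algorithm}

The detector receives $a_1,\ldots,a_k\in\Z_Q$ and a target $t\in\Z_Q$. Put $K=k+1$ and $n=3K$. The detector draws $a_0\in\Z_Q$ uniformly and sets $c=(t+a_0)\bmod Q$. For $Y\in\Z_Q^K$, it forms the weight vector
\begin{equation}\label{eq:wY}
w(Y)=\big(a_0,\ldots,a_k,\ \underbrace{-Q,\ldots,-Q}_{K},\ -Y_1,\ldots,-Y_K\big)\in\Z^n .
\end{equation}
We take $V=(v,\eta)\in\Z^{n+1}$ to be the output of the reducer on $(w(Y),0)$.

Only one coordinate of $Y$ will be placed near $c$. The others force the reducer to divide its output among $K$ coordinates, which gains a factor of order $n$ in the lower bound. The steps are listed in Table~\ref{tab:detect}.

\begin{table}[ht]
\centering
\begin{tabular}{|r|l|}
\hline
1 & draw $a_0\in\Z_Q$, $j\in\{1,\ldots,K\}$ and $\ell\in\{0,\ldots,b-1\}$ uniformly;\\
2 & $c:=(t+a_0)\bmod Q$; \ $S:=C_0(n+1)$;\\
3 & draw independent outcomes $(V_i,\chi_i)$, $i=0,\ldots,S$, of $E(j,\ell,c)$;\\
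4 & by linear programming, find $h\in\R^{n+1}$ such that, for $i=1,\ldots,S$,\\
  & \qquad $\ip{h}{V_i}\ge0$ if $\chi_i=1$, \ and \ $\ip{h}{V_i}\le-1$ if $\chi_i=0$;\\
5 & \textbf{if} there is no such $h$ \textbf{then reject};\\
6 & $\hat\chi:=1$ if $\ip{h}{V_0}\ge0$, and $\hat\chi:=0$ otherwise;\\
7 & \textbf{accept} if and only if $\hat\chi=\chi_0$;\\
\hline
\end{tabular}
\caption{Subset-sum detection using a $B$-reducer}\label{tab:detect}
\end{table}

\begin{theorem}\label{th:lower}
Let $n=3(k+1)$, $b\ge200(B(n)+2)$ and $Q=2^b$. Given any $B$-reducer, the detector has the following properties for every $a_1,\ldots,a_k\in\Z_Q$.
\begin{enumerate}
\item If $t\equiv\sum_{i\in J}a_i\pmod Q$ for some $J\subseteq\{1,\ldots,k\}$, it accepts with probability at least $0.9$.
\item If $t$ is drawn uniformly from $\Z_Q$, it accepts with probability at most $0.6$.
\end{enumerate}
It makes $O(k)$ calls to the reducer, and otherwise takes time polynomial in $k$ and $b$.
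\end{theorem}
\begin{IEEEproof}
First suppose that $t$ is a subset sum. Since $a_0$ is uniform, so is $c$. The integer interval $\{c-2^\ell+1,\ldots,c+2^\ell\}$ fails to lie in $\{0,\ldots,Q-1\}$ for fewer than $2^{\ell+1}$ values of $c$. Averaged over $\ell$, this event has probability less than $2/b\le0.01$. Fix $a_0$, $j$ and $\ell$ for which it does not occur. Then $\chi=1$ if and only if $Y_j\le c$.

As integers, $a_0+\sum_{i\in J}a_i=c+mQ$ for some $0\le m<K$. Let $x^*\in\{0,1\}^n$ select the following entries of (\ref{eq:wY}): the entry $a_0$, the $a_i$ with $i\in J$, exactly $m$ copies of $-Q$, and the entry $-Y_j$. The vector $x^*$ does not depend on $Y$, and
\[
\ip{w(Y)}{x^*}=c-Y_j .
\]
Put $h^*=(x^*,-1)$. Whenever the reducer succeeds, (\ref{eq:same}) gives
\begin{equation}\label{eq:linear}
\chi=1\iff\ip{v}{x^*}\ge\eta\iff\ip{h^*}{V}\ge0 .
\end{equation}

All $S+1\le3C_0n$ calls succeed except with probability at most $3C_0c_0<0.01$. Conditioned on this, the outcomes are still independent and identically distributed, and they satisfy (\ref{eq:linear}). The numbers $\ip{h^*}{V_i}$ are integers, so $h^*$ is feasible in line 4. By (F4), the vector $h$ that is found predicts $\chi_0$ correctly except with probability at most $0.02$. The total probability of rejection is at most $0.04$.

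Now suppose that $t$ is uniform. Fix $a_0$, so that $V$ is a fixed randomized function of $Y$. Then $j$, $\ell$ and $c$ are independent and uniform. Each entry of $V$ takes at most $2^{B(n)+2}$ values, so Theorem~\ref{th:info} gives
\begin{equation}\label{eq:avg}
\mathbb E\,\iota(j,\ell,c)\le\frac{(3K+1)(B(n)+2)}{Kb}\le\frac1{50}.
\end{equation}
Given $j$, $\ell$ and $c$, the result of line 4 is independent of $(V_0,\chi_0)$. If $V_0$ and $\chi_0$ were independent, any fixed predictor would be correct with probability exactly $1/2$. By (F5), the conditional probability of acceptance is therefore at most $1/2+\sqrt{\iota(j,\ell,c)\ln2/2}$. Concavity of the square root and (\ref{eq:avg}) bound its average by
\[
\frac12+\sqrt{\frac{\ln2}{100}}<0.6 .
\]

Finally, the linear program has $O(k)$ variables and constraints, and coefficients of at most $b$ bits. This gives the running time.
\end{IEEEproof}

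\section{Optimality Results}\label{sec:opt}

We now apply Theorem~\ref{th:lower} to two standard problems. The \emph{decisional subset-sum problem} with parameters $(k,b)$ is to distinguish $(a,\ip{a}{x}\bmod2^b)$ from $(a,t)$, where $a\in\Z_{2^b}^k$, $x\in\{0,1\}^k$ and $t\in\Z_{2^b}$ are independent and uniform \cite{IN96}. The following is immediate.

\begin{corollary}\label{cor:ss}
A polynomial-time $B$-reducer solves decisional subset sum with advantage at least $0.3$, in time polynomial in $k$ and $b$, whenever $b\ge200(B(3k+3)+2)$.
\end{corollary}

The method of \cite{LO85,Fri86}, combined with (F3), runs in polynomial time once $b$ is of order $k^2\log\log k/\log k$. To our knowledge, no polynomial-time algorithm is known for any $b\ge k$ of smaller order. Corollary~\ref{cor:ss} loses only constant factors. Hence a polynomial-time reducer with $o(n^2\log\log n/\log n)$ bits would provide such an algorithm.

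The second problem is LWE \cite{Reg09}, which we use in its short-secret form \cite{ACPS09}. Let $A\in\Z_q^{d\times d}$ be uniform. Let $s,e\in\Z^d$ have independent discrete Gaussian entries of width $C\sqrt d$, where $C$ is a sufficiently large constant. The problem $\mathrm{LWE}(d,q)$ is to distinguish $(A,(As+e)\bmod q)$ from a uniform pair.

\begin{assumption}\label{ass:lwe}
For every fixed $\delta\in(0,1)$, no randomized polynomial-time algorithm solves $\mathrm{LWE}(d,2^{\lceil d^{1-\delta}\rceil})$ with constant advantage.
\end{assumption}

This is LWE with a subexponential modulus-to-noise ratio. It is supported by quantum reductions from worst-case lattice problems with subexponential approximation factors \cite{Reg09,PRS17}.

\begin{theorem}\label{th:main}
A polynomial-time $B$-reducer solves $\mathrm{LWE}(d,2^\kappa)$ with advantage at least $0.3-o(1)$, in time polynomial in $d$ and $\kappa$, whenever
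\begin{equation}\label{eq:kappa}
\kappa d\ge200\big(B(12dL+3)+2\big),\qquad L=\lceil2\log(d+1)\rceil+1 .
\end{equation}
Consequently, under Assumption~\ref{ass:lwe}, there is no polynomial-time $B$-reducer with $B(n)=O(n^{2-\delta})$ for any $\delta>0$.
\end{theorem}
\begin{IEEEproof}
With probability $1-o(1)$, all entries of $s$ and $e$ are at most $d$ in absolute value. Appendix~\ref{app:lwe} encodes an instance as a list of $k=4dL$ numbers and a target, all modulo $2^{\kappa d}$. For such $s$ and $e$, the target is a subset sum of the list. For a uniform pair, the target is uniform and independent of the list. Theorem~\ref{th:lower} with $b=\kappa d$ gives the first claim.

For the second claim we may take $\delta<1$. The right side of the inequality in (\ref{eq:kappa}) is then $O(d^{2-\delta}\log^2d)$. So $\kappa=\lceil d^{1-\delta/2}\rceil$ satisfies (\ref{eq:kappa}) for all large $d$, contrary to the assumption.
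\end{IEEEproof}

A much weaker assumption already excludes the existence bound. By (\ref{eq:kappa}), a polynomial-time reducer with $O(n\log n)$ bits would solve LWE with modulus $2^{O(\log^2d)}$. Table~\ref{tab:summary} collects the bounds for threshold functions.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Result & Running time & Bits per weight\\
\hline
Existence \cite{MTT61,Has94,AV97} & unrestricted & $\Theta(n\log n)$\\
Frank and Tardos \cite{FT87} & polynomial & $O(n^3)$\\
H{\aa}stad \cite{Has25} & polynomial & $O(n^2)$\\
\hline
Corollary~\ref{cor:upper} & polynomial & $O(n^2\log\log n/\log n)$\\
Corollary~\ref{cor:upper} & $2^{O(\beta)}\times$ polynomial & $O(n^2\log\beta/\beta)$\\
Theorem~\ref{th:main}, under Assumption~\ref{ass:lwe} & polynomial & not $O(n^{2-\delta})$ for any $\delta>0$\\
\hline
\end{tabular}
\caption{Weight reduction for threshold functions of $n$ variables}\label{tab:summary}
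\end{table}

The proof of Theorem~\ref{th:lower} uses the size of the output only to count its possible values. Under Assumption~\ref{ass:lwe}, it therefore also excludes outputs of \emph{total} length $O(n^{3-\delta})$, however the bits are divided among the weights. It does require the output to have the same solutions as the input. It says nothing about kernels that preserve only the yes/no answer to a problem.

\section{Conclusion}

We have shown that a line search with a $\gamma$-approximate shortest vector oracle reduces weights to $O(n\log(\gamma nN))$ bits. Conversely, any method which reduces weights to $B$ bits detects subset sums of $O(B)$-bit numbers. Under LWE with subexponential modulus, the optimal exponent for polynomial-time weight reduction is therefore $2$, although weights of nearly linear length always exist.

\appendices

\section{Size of the Intermediate Numbers}\label{app:size}

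Between rounds, $\det\Lambda[y]\le D^n$. By (\ref{eq:det}), the lift and the advance together multiply this determinant by at most $2$. By (F2), each replacement during pruning multiplies it by the length of the primitive dual vector parallel to $u$, which is less than $1$. Thus $\det\Lambda\le2D^n$ at all times. Keeping $\Lambda\subseteq\Z^n$ in Hermite normal form therefore takes a number of bits polynomial in $n\log D$.

The projection onto $\spn\Lambda$ becomes an integer matrix when multiplied by $(\det\Lambda)^2$. Hence each round multiplies a common denominator of $y$ by at most $D^{2n}$. There are at most $4n\log D$ rounds, and $\|y\|\le2D^{4n}$, so $y$ has polynomial length throughout. A nonzero $y_\Lambda$ has norm at least the reciprocal of its common denominator, so $g$ also has polynomial length. Norms are compared through their squares. All other operations are rational linear algebra and Hermite normal form computations, which take polynomial time.

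\section{Encoding LWE as a Subset Sum}\label{app:lwe}

We read vectors as base-$q$ numbers, a correspondence also used in \cite{LPS10}. Let $q=2^\kappa$ and $Q=q^d$. For $r\in\Z_q^d$ put
\[
[r]=\sum_{i=1}^dr_iq^{i-1}.
\]
Let $A_1,\ldots,A_d$ be the columns of $A$. Given an instance $(A,r)$, the target is $t=[r]$. The list consists of the $4dL$ residues modulo $Q$ of
\[
\pm2^\nu[A_i]\quad\text{and}\quad\pm2^\nu q^{i-1},\qquad1\le i\le d,\quad0\le\nu<L .
\]
The list depends only on $A$. If $r$ is uniform and independent of $A$, then $t$ is uniform on $\Z_Q$ and independent of the list.

Now suppose that $r=(As+e)\bmod q$, where the entries of $s$ and $e$ are at most $d$ in absolute value. Over the integers we have $r=As+e-qm$ for some $m\in\Z^d$, with $|m_i|\le d^2+d+1$. Setting $m_0=0$ gives
\[
t\equiv\sum_{i=1}^ds_i[A_i]+\sum_{i=1}^d(e_i-m_{i-1})q^{i-1}\pmod Q .
\]
Each coefficient has absolute value at most $(d+1)^2<2^L$. Writing each coefficient as a sign times a binary expansion expresses $t$ as a subset sum of the list, as required.

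\begin{thebibliography}{99}

\bibitem{FT87} A.~Frank and \'E.~Tardos, ``An application of simultaneous Diophantine approximation in combinatorial optimization,'' \emph{Combinatorica}, vol.~7, pp.~49--65, 1987.

\bibitem{EKMR17} M.~Etscheid, S.~Kratsch, M.~Mnich, and H.~R\"oglin, ``Polynomial kernels for weighted problems,'' \emph{J. Comput. Syst. Sci.}, vol.~84, pp.~1--10, 2017.

\bibitem{MTT61} S.~Muroga, I.~Toda, and S.~Takasu, ``Theory of majority decision elements,'' \emph{J. Franklin Inst.}, vol.~271, pp.~376--418, 1961.

\bibitem{Has94} J.~H{\aa}stad, ``On the size of weights for threshold gates,'' \emph{SIAM J. Discrete Math.}, vol.~7, pp.~484--492, 1994.

\bibitem{AV97} N.~Alon and V.~H. Vu, ``Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs,'' \emph{J. Combin. Theory Ser. A}, vol.~79, pp.~133--160, 1997.

\bibitem{EHK23} F.~Eisenbrand, C.~Hunkenschr\"oder, K.-M. Klein, M.~Kouteck\'y, A.~Levin, and S.~Onn, ``Reducibility bounds of objective functions over the integers,'' \emph{Oper. Res. Lett.}, vol.~51, 2023.

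\bibitem{LLL82} A.~K. Lenstra, H.~W. Lenstra, Jr., and L.~Lov\'asz, ``Factoring polynomials with rational coefficients,'' \emph{Math. Ann.}, vol.~261, pp.~515--534, 1982.

\bibitem{Has25} J.~H{\aa}stad, ``Efficiently finding small representations for LTFs,'' manuscript, Dec. 2025. \url{https://people.kth.se/~johanh/effltf26.pdf}

\bibitem{HN10} D.~Harnik and M.~Naor, ``On the compressibility of NP instances and cryptographic applications,'' \emph{SIAM J. Comput.}, vol.~39, pp.~1667--1713, 2010.

\bibitem{RCC07} D.~J. Ryan, I.~B. Collings, and I.~V.~L. Clarkson, ``GLRT-optimal noncoherent lattice decoding,'' \emph{IEEE Trans. Signal Process.}, vol.~55, 2007. arXiv:0704.1524.

\bibitem{HJLS89} J.~H{\aa}stad, B.~Just, J.~C. Lagarias, and C.~P. Schnorr, ``Polynomial time algorithms for finding integer relations among real numbers,'' \emph{SIAM J. Comput.}, vol.~18, pp.~859--881, 1989.

\bibitem{vHN12} M.~van Hoeij and A.~Novocin, ``Gradual sub-lattice reduction and a new complexity for factoring polynomials,'' \emph{Algorithmica}, vol.~63, pp.~616--633, 2012.

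\bibitem{MNSW98} P.~B. Miltersen, N.~Nisan, S.~Safra, and A.~Wigderson, ``On data structures and asymmetric communication complexity,'' \emph{J. Comput. Syst. Sci.}, vol.~57, pp.~37--49, 1998.

\bibitem{Dru15} A.~Drucker, ``New limits to classical and quantum instance compression,'' \emph{SIAM J. Comput.}, vol.~44, pp.~1443--1479, 2015.

\bibitem{KV94} M.~Kearns and L.~Valiant, ``Cryptographic limitations on learning Boolean formulae and finite automata,'' \emph{J. ACM}, vol.~41, pp.~67--95, 1994.

\bibitem{Sch87} C.~P. Schnorr, ``A hierarchy of polynomial time lattice basis reduction algorithms,'' \emph{Theoret. Comput. Sci.}, vol.~53, pp.~201--224, 1987.

\bibitem{GN08} N.~Gama and P.~Q. Nguyen, ``Finding short lattice vectors within Mordell's inequality,'' in \emph{Proc. STOC}, 2008, pp.~207--216.

\bibitem{MV13} D.~Micciancio and P.~Voulgaris, ``A deterministic single exponential time algorithm for most lattice problems based on Voronoi cell computations,'' \emph{SIAM J. Comput.}, vol.~42, pp.~1364--1391, 2013.

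\bibitem{BEHW89} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth, ``Learnability and the Vapnik--Chervonenkis dimension,'' \emph{J. ACM}, vol.~36, pp.~929--965, 1989.

\bibitem{CT06} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.

\bibitem{IN96} R.~Impagliazzo and M.~Naor, ``Efficient cryptographic schemes provably as secure as subset sum,'' \emph{J. Cryptology}, vol.~9, pp.~199--216, 1996.

\bibitem{LO85} J.~C. Lagarias and A.~M. Odlyzko, ``Solving low-density subset sum problems,'' \emph{J. ACM}, vol.~32, pp.~229--246, 1985.

\bibitem{Fri86} A.~M. Frieze, ``On the Lagarias--Odlyzko algorithm for the subset sum problem,'' \emph{SIAM J. Comput.}, vol.~15, pp.~536--539, 1986.

\bibitem{Reg09} O.~Regev, ``On lattices, learning with errors, random linear codes, and cryptography,'' \emph{J. ACM}, vol.~56, no.~6, 2009.

\bibitem{ACPS09} B.~Applebaum, D.~Cash, C.~Peikert, and A.~Sahai, ``Fast cryptographic primitives and circular-secure encryption based on hard learning problems,'' in \emph{Proc. CRYPTO}, 2009, pp.~595--618.

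\bibitem{PRS17} C.~Peikert, O.~Regev, and N.~Stephens-Davidowitz, ``Pseudorandomness of Ring-LWE for any ring and modulus,'' in \emph{Proc. STOC}, 2017, pp.~461--473.

\bibitem{LPS10} V.~Lyubashevsky, A.~Palacio, and G.~Segev, ``Public-key cryptographic primitives provably as secure as subset sum,'' in \emph{Proc. TCC}, 2010, pp.~382--400.

\end{thebibliography}

\end{document}
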